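\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\qf}{qf}
\newcommand{\tspec}{t\operatorname{-Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{THE INTEGRAL CLOSURE OF A UMT-DOMAIN NEED NOT BE A PVMD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $D$ be an integral domain and let $\ov D$ be its integral closure. An upper to zero is a nonzero prime ideal of $D[X]$ that meets $D$ in $(0)$. It is classical that $\ov D$ is a Pr\"ufer domain exactly when every upper to zero contains a polynomial whose coefficients generate the unit ideal (see \cite[Theorem 1.1]{CF}). To pass from Pr\"ufer domains to Pr\"ufer $v$-multiplication domains (PVMD's), one asks only that the coefficients generate an ideal $J$ with $J^{-1}=D$. The domains obtained in this way are the UMT-domains of Houston and Zafrullah \cite{HZ}, so named because their uppers to zero are maximal $t$-ideals. The PVMD's are exactly the integrally closed UMT-domains, and the analogy suggests the following question.

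\begin{center}
\emph{Is the integral closure of a UMT-domain a PVMD?}
\end{center}

\noindent The question was recorded by Zafrullah in 2000 \cite[page 452]{Z} and was taken up as an open problem by Chang and Fontana \cite[Remark 1.2(d)]{CF}. The purpose of this paper is to answer it in the negative. We also determine the Krull dimensions in which counterexamples exist, and we show that the $t$-spectrum of an arbitrary integrally closed domain can be made to appear in the integral closure of a UMT-domain.

The earlier results known to us point in the positive direction. The answer is yes in dimension one and, by the Mori--Nagata theorem, for Noetherian domains. It is also yes if $\ov D$ is replaced by the larger $w$-integral closure; see Chang and Zafrullah \cite{CZ} and Chang and Fontana \cite{CF}. Since a $t$-linked overring of a UMT-domain is a UMT-domain \cite[Theorem 2.6]{CZ}, in a counterexample $\ov D$ cannot be $t$-linked over $D$. Domains whose integral closure is not $t$-linked were found by Dobbs, Houston, Lucas, Roitman and Zafrullah in every dimension at least three \cite[Example 4.1]{DHLRZ}, and by Dumitrescu in dimension two \cite{Du}. These are the closest predecessors of our rings, although the loss of $t$-linkedness does not by itself prevent $\ov D$ from being a PVMD (Remark \ref{linked}). The recent coherent and divisorial domains with non-Pr\"ufer integral closure \cite{TVN2, T} are not UMT-domains, so they leave the question untouched.

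The idea that we use comes from the study of unique representation domains by El Baghdadi, Gabelli and Zafrullah \cite{EGZ}. They factor ideals into packets, that is, $t$-invertible $t$-ideals with prime radical. Their factorization rests on one consequence of the PVMD property: two packets either are $t$-comaximal or have comparable radicals. They also show that this alternative can be destroyed by making elements infinitely divisible by a nonunit \cite[Example 3.11]{EGZ}. Our plan is to hide such a configuration by gluing each offending prime to a harmless one. The glued ring has only height-one $t$-primes. Integral closure undoes the gluing, and the configuration reappears.

We now fix the terminology, for which \cite{Gi} and \cite{Z} are general references. The quotient field of $D$ is written $\qf(D)$, and a local ring need not be Noetherian. For a nonzero fractional ideal $I$ we put $I^{-1}=(D:I)$ and $I_v=(I^{-1})^{-1}$, and we let $I_t$ be the union of the ideals $J_v$ with $J\sub I$ nonzero and finitely generated. If $I=I_t$, then $I$ is a $t$-ideal. A $t$-prime is a nonzero prime $t$-ideal, and $\tspec(D)$ is the set of $t$-primes. Every proper integral $t$-ideal lies in a $t$-maximal ideal, and $t$-maximal ideals are prime. Ideals $I,J$ are $t$-comaximal if $(I+J)_t=D$. We say that $\tspec(D)$ is treed if incomparable $t$-primes are always $t$-comaximal, and that $D$ has $t$-dimension one if all its $t$-primes have height one. An overring $E$ is $t$-linked over $D$ if $J^{-1}=D$ implies $(E:JE)=E$ for every nonzero finitely generated ideal $J$ of $D$.

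An ideal $I$ is $t$-invertible if $(II^{-1})_t=D$. The domain $D$ is a PVMD if all nonzero finitely generated ideals $J$ are $t$-invertible, and a $v$-domain if they satisfy the weaker condition $(JJ^{-1})_v=D$. It is a unique representation domain (URD) if each proper $t$-invertible $t$-ideal has a unique expression $(I_1\cdots I_n)_t$ with the $I_j$ pairwise $t$-comaximal packets. Finally, $D$ is a strong Mori domain if and only if its localizations at $t$-maximal ideals are Noetherian and each nonzero element lies in finitely many $t$-maximal ideals \cite[Theorem 1.9]{WM}. The reader may take this as the definition.

In Section 1 we show that
\[
\{f\in \mb Z[x^{\pm1},y^{\pm1}] : f(1,y)=f(2,y),\ f(x,1)=f(x,2)\}
\]
is a strong Mori UMT-domain whose integral closure is a finitely generated module and is not even a $v$-domain.

In Section 2 we glue along a prime element of a Krull domain. For every integrally closed domain $C$ we obtain a strong Mori UMT-domain $D$ such that $\ov D$ maps onto $C$, and $\ov D$ is a PVMD, or a URD, if and only if $C$ is.

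In Section 3 we apply this construction to produce a local counterexample of dimension two. We conclude that counterexamples of finite dimension $n$ exist if and only if $n\ge2$.

\section{From Laurent polynomials to UMT-domains}\label{one}

Let $A=\mb Z[x^{\pm1},y^{\pm1}]$. For $f\in A$ we may form $f(2,y)\in\mb Q[y^{\pm1}]$ and $f(x,2)\in\mb Q[x^{\pm1}]$. Consider the subring
\[
D=\{f\in A : f(1,y)=f(2,y),\ f(x,1)=f(x,2)\}.
\]
This section is devoted to the next two theorems.

\begin{thm}\label{A}
The ring $D$ is a three-dimensional strong Mori domain of $t$-dimension one. In particular $D$ is a UMT-domain, and $D$ and $D[X]$ are URD's.
\end{thm}

\begin{thm}\label{B}
The integral closure of $D$ is the finitely generated $D$-module $D[x,y]$. Its $t$-spectrum is not treed and it is not a $v$-domain. In particular $\ov D$ is not a PVMD, not a UMT-domain and not a URD.
\end{thm}

The following known facts about a domain $R$ will be used throughout the paper.

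\begin{enumerate}
\item[(I)] A prime minimal over a nonzero principal ideal is a $t$-prime. A $t$-prime of a ring of fractions of $R$ contracts to a $t$-prime of $R$ \cite{Z}.

\item[(II)] $R$ is a PVMD if and only if $R_P$ is a valuation domain for every $t$-prime $P$ \cite{Gr}. It is a UMT-domain if and only if $R_P$ has Pr\"ufer integral closure for every $t$-prime $P$ \cite[Theorem 1.5]{FGH}. The PVMD's are the integrally closed UMT-domains \cite[Proposition 3.2]{HZ}.

\item[(III)] $\tspec(R)$ is treed if and only if $\Spec(R_P)$ is a chain for every $t$-prime $P$ \cite[Remark 2.13(2)]{EGZ}. (Given incomparable primes $P_1,P_2\sub P$, take $a\in P_1\sm P_2$ and $b\in P_2\sm P_1$. Shrinking $P_1$ and $P_2$ to minimal primes of $aR$ and $bR$ yields incomparable $t$-primes.) Thus a PVMD has treed $t$-spectrum.

\item[(IV)] $R$ is a URD if and only if $\tspec(R)$ is treed and every nonzero principal ideal has finitely many minimal primes \cite[Corollary 2.12]{EGZ}. Rings of fractions of a URD are URD's \cite[Lemma 3.6]{EGZ}. The ring $R[X]$ is a URD if and only if $R$ is both a URD and a UMT-domain \cite[Theorem 3.4]{EGZ}.

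\item[(V)] Krull domains and Noetherian Cohen--Macaulay domains are strong Mori domains of $t$-dimension one. (In the second case a prime of height at least two contains a regular sequence $a,b$, and $(a,b)_v=R$.) A strong Mori domain of $t$-dimension one is a UMT-domain by (II) and the Krull--Akizuki theorem, and it is a URD by (IV).
\end{enumerate}

We begin with a standard way of locating $t$-primes.

\begin{lemma}\label{two}
Let $R$ be a domain and suppose that $R=R_1\cap R_2$, where $R_1$ and $R_2$ are rings of fractions of $R$.
\begin{itemize}
\item[(1)] If $P$ is a $t$-prime of $R$, then $PR_i$ is a $t$-prime of $R_i$ for some $i$.
\item[(2)] Each of the following properties holds for $R$ if it holds for both $R_1$ and $R_2$: being a PVMD, having treed $t$-spectrum, being a URD, being a strong Mori domain of $t$-dimension one.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Suppose not. Since ideals of $R_i$ are extended from $R$, the ideal $(PR_i)_t\cap R$ properly contains $P$ for $i=1,2$. So there are $c_1,c_2\in R\sm P$ and a nonzero finitely generated ideal $J\sub P$ such that $c_i\in(JR_i)_v$, the closure being taken over $R_i$. From $J^{-1}\sub(R_i:JR_i)$ we get $c_iJ^{-1}\sub R_i$. Hence $c_1c_2J^{-1}\sub R_1\cap R_2=R$ and $c_1c_2\in J_v\sub P$, a contradiction.

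(2). By (1), the localization of $R$ at a $t$-prime is the localization of some $R_i$ at a $t$-prime. In view of (II) and (III), this settles the first two properties. By (I) and (1), every minimal prime of a nonzero ideal $cR$ is contracted from a minimal prime of $cR_1$ or of $cR_2$. So the third property follows from (IV). In the last case, (1) shows that $R_P$ is Noetherian of dimension one for each $t$-prime $P$, and that a nonzero element lies in only finitely many $t$-primes.
\end{proof}

We return to our example. Set
\[
g=(x-1)(x-2),\quad h=(y-1)(y-2),\quad \xi=x+\frac2x,\quad \eta=y+\frac2y .
\]
These four elements belong to $D$, because $\xi$ and $\eta$ take the value $3$ at both $1$ and $2$. Note that $g=(\xi-3)x$ and $h=(\eta-3)y$. We write $D_{\mb Q}$ for the ring of fractions of $D$ with respect to $\mb Z\sm\{0\}$.

\begin{lemma}\label{pieces}
The rings $D[1/gh]$ and $D_{\mb Q}$ are Noetherian and Cohen--Macaulay, and their intersection is $D$. Moreover $D[1/gh]=A[1/gh]$.
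\end{lemma}

\begin{proof}
As $ghA\sub D$, we have $D[1/gh]=A[1/gh]$, which is a regular ring.

The ring $D_{\mb Q}$ consists of the elements of $\mb Q[x^{\pm1},y^{\pm1}]$ that satisfy the two equations defining $D$. Since $x^2-\xi x+2=0$ and $x^{-1}=(\xi-x)/2$, the ring $\mb Q[x^{\pm1}]$ is free over $\mb Q[\xi]$ with basis $1,x$, and similarly for $y$. Thus each $f\in\mb Q[x^{\pm1},y^{\pm1}]$ is uniquely of the form $a+bx+cy+dxy$ with $a,b,c,d\in\mb Q[\xi,\eta]$. We have
\[
f(2,y)-f(1,y)=b(3,\eta)+d(3,\eta)y,
\]
and this vanishes if and only if $\xi-3$ divides $b$ and $d$. In the same way $f(x,2)=f(x,1)$ if and only if $\eta-3$ divides $c$ and $d$. Therefore $D_{\mb Q}$ is free over the polynomial ring $\mb Q[\xi,\eta]$, with basis $1,g,h,gh$. In particular it is Noetherian and Cohen--Macaulay.

Finally, in the UFD $A$ the element $gh$ has no prime factor in common with a nonzero integer. Hence $A[1/gh]\cap\mb Q[x^{\pm1},y^{\pm1}]=A$, and so $D[1/gh]\cap D_{\mb Q}=A\cap D_{\mb Q}=D$.
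\end{proof}

\begin{lemma}\label{closure}
We have
\[
\ov D=D[x,y]=\{f\in A : f(2,y)\in\mb Z[y^{\pm1}],\ f(x,2)\in\mb Z[x^{\pm1}],\ f(2,2)\in\mb Z\}.
\]
\end{lemma}

\begin{proof}
Call the last ring $B$. By Lemma \ref{pieces}, $\qf(D)=\mb Q(x,y)$. The equations $x^2-\xi x+2=0$ and $y^2-\eta y+2=0$ give $D[x,y]\sub\ov D$.

If $f\in D$, then $f(2,y)=f(1,y)$, $f(x,2)=f(x,1)$ and $f(2,2)=f(1,1)$. Hence $D\sub B$. An element of $\ov D$ lies in $A$, and its three specializations are integral over $\mb Z[y^{\pm1}]$, $\mb Z[x^{\pm1}]$ and $\mb Z$ respectively. These rings are integrally closed, so $\ov D\sub B$.

It remains to see that $B\sub D[x,y]$. Any $a\in\mb Z[x^{\pm1}]$ can be written as $a(1)+(x-1)a'$ with $a'\in\mb Z[x^{\pm1}]$. Then $(x-2)a=a(1)(x-2)+ga'$, and $ga'\in D$. So $D[x,y]$ contains $(x-2)\mb Z[x^{\pm1}]$. By symmetry it contains $(y-2)\mb Z[y^{\pm1}]$, and therefore also $(x-2)(y-2)A$. Now let $f\in B$ and $m=f(2,2)\in\mb Z$. Then
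\begin{gather*}
f(x,2)-m\in(x-2)\mb Z[x^{\pm1}],\qquad f(2,y)-m\in(y-2)\mb Z[y^{\pm1}],\\
f-f(x,2)-f(2,y)+m\in(x-2)(y-2)A,
\end{gather*}
the last because this element of $A$ vanishes for $x=2$ and for $y=2$. The sum of the three elements is $f-m$. Hence $f\in D[x,y]$.
\end{proof}

\begin{lemma}\label{packets}
The ideals $(x-2)\ov D$ and $(y-2)\ov D$ are packets. Their radicals are the incomparable $t$-primes $P_x=(x-2)A\cap\ov D$ and $P_y=(y-2)A\cap\ov D$.
\end{lemma}

\begin{proof}
The ideal $P_x$ is prime and contains $x-2$. Let $f=(x-2)a\in P_x$, with $a\in A$. The Laurent polynomial $f(x,2)$ has integer coefficients and vanishes at $2$, so $a(x,2)\in\mb Z[x^{\pm1}]$. Thus $(af)(x,2)\in\mb Z[x^{\pm1}]$, while $(af)(2,y)=0$. By Lemma \ref{closure}, $af\in\ov D$, and so $f^2=(x-2)af\in(x-2)\ov D$. Hence $P_x$ is the radical of $(x-2)\ov D$, and it is a $t$-prime by (I). The same argument applies to $y$. Finally $x-2\notin P_y$ and $y-2\notin P_x$.
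\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemmas \ref{two} and \ref{pieces} and by (V), $D$ is a strong Mori domain of $t$-dimension one. Every valuation ring of $\mb Q(x,y)$ has dimension at most three, so $\dim D\le3$. Equality holds because the ring of fractions $A[1/gh]$ has dimension three. The remaining assertions follow from (IV) and (V).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is contained in Lemma \ref{closure}. Put
\[
J=(x-2,\,y-2)\ov D,\qquad P=\{f\in\ov D: f(2,2)=0\},\qquad z=\frac{2}{xy}\in A .
\]
We have $z(2,y)=y^{-1}$, $z(x,2)=x^{-1}$ and $z(2,2)=1/2$. Lemma \ref{closure} therefore gives
\[
zP\sub\ov D,\qquad z\notin\ov D .
\]
Since $J\sub P$, it follows that $J^{-1}\ne\ov D$. So the two packets of Lemma \ref{packets} lie in a common $t$-maximal ideal. This ideal contains $P_x$ and $P_y$, and hence $\tspec(\ov D)$ is not treed. By (II), (III) and (IV), $\ov D$ is not a PVMD, not a UMT-domain and not a URD.

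As $x-2$ and $y-2$ are coprime in the UFD $A$, we have $J^{-1}\sub A$. Consequently $JJ^{-1}\sub P$, and $z\in(JJ^{-1})^{-1}\sm\ov D$. Thus $(JJ^{-1})_v\neq\ov D$ and $\ov D$ is not a $v$-domain.
\end{proof}

\begin{rem}\label{local}
The failure can be seen in a single local ring. Let $M$ be the ideal of all $f\in\ov D$ with $f(2,2)$ even, and let $\mf m$ be the maximal ideal of $\mb Q[x,y]_{(x-2,y-2)}$. Then
\[
\ov D_M=\mb Z_{(2)}+\mf m .
\]
The inclusion $\sub$ is clear. For the other one, note that $(x-2)x^{-n}\in\ov D$ and $2/x\in\ov D\sm M$. So $(x-2)/2^n\in\ov D_M$ for all $n$, and likewise for $y$. Hence $\ov D_M$ contains $\mb Z_{(2)}+(x-2,y-2)\mb Q[x,y]$. Each element of $\mb Z_{(2)}+\mf m$ is a fraction $a/b$ of elements of this ring with $b(2,2)=1$, and such a $b$ is a unit of $\ov D_M$.

Thus the maximal ideal of $\ov D_M$ is generated by $2$, and $x-2$ and $y-2$ are divisible by every power of $2$. This is the mechanism of \cite[Example 3.11]{EGZ}.
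\end{rem}

\section{General Construction}\label{general}

In Section \ref{one} the quotient $A/(x-1)=\mb Z[y^{\pm1}]$ was glued to its ring of fractions $A/(x-2)=\mb Z[1/2][y^{\pm1}]$. We now glue an arbitrary domain to its whole quotient field. The two copies needed for this come from a prime that splits in a quadratic extension.

Call $(R,\pi)$ a \emph{gluing pair} if $R$ is a Krull domain, $\pi$ is a nonzero prime element of $R$, and the polynomial $X^2-X-\pi$ has no root in $\qf(R)$. Fix such a pair and a root $\theta$ of this polynomial. Put $C=R/\pi R$ and $F=\qf(C)$.

The map $R\to C$ has two extensions $\ep_0,\ep_1$ to the domain $R[\theta]=R\oplus R\theta$, given by $\ep_0(\theta)=0$ and $\ep_1(\theta)=1$. Since $\pi=\theta(\theta-1)$, their kernels are the comaximal ideals generated by $\theta$ and by $\theta-1$. So they identify $R[\theta]/\pi R[\theta]$ with $C\times C$. From now on we set
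\[
S=\{f\in R[\theta] : \ep_0(f)=1,\ \ep_1(f)\ne0\},\qquad A=R[\theta]_S .
\]
As $\ep_0(S)=\{1\}$ and $\ep_1(S)=C\sm\{0\}$, we obtain surjections $\ep_0\colon A\to C$ and $\ep_1\colon A\to F$ with kernels $\theta A$ and $(\theta-1)A$. In particular $A/\pi A\cong C\times F$. The glued ring is
\[
D=D(R,\pi)=\{f\in A : \ep_0(f)=\ep_1(f)\}=R+\pi A .
\]
It has the same quotient field as $A$.

\begin{prop}\label{glued}
The ring $A$ is a Krull domain, and $D$ is a strong Mori domain of $t$-dimension one. In particular $D$ is a UMT-domain and a URD.
\end{prop}

\begin{proof}
The discriminant $d=1+4\pi$ of the basis $1,\theta$ belongs to $S$. Since $d$ is a unit of the integrally closed domain $R[1/d]$, the ring $R[1/d][\theta]$ is the integral closure of $R[1/d]$ in a separable quadratic extension. Hence it is a Krull domain, and so is its ring of fractions $A$ \cite[Section 43]{Gi}.

We apply Lemma \ref{two} to $D[1/\pi]$ and $D_\Sigma$, where $\Sigma=R\sm\pi R$. The first of these rings is the Krull domain $A[1/\pi]$. To describe the second, let $V=R_\Sigma$, a DVR with residue field $F$. The maximal ideals of $V[\theta]$ are the kernels of the two maps $V[\theta]\to F$ induced by $\ep_0$ and $\ep_1$, and $S$ avoids both. Thus $A_\Sigma=V[\theta]$ and $D_\Sigma=V+\pi V[\theta]$. This is a finite $V$-module, hence a one-dimensional Noetherian domain. By (V), both rings are strong Mori domains of $t$-dimension one.

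The elements of $\Sigma$ are nonzerodivisors on $A/\pi A\cong C\times F$. So $\pi A_\Sigma\cap A=\pi A$, and it follows that $A[1/\pi]\cap A_\Sigma=A$. Since $\ep_0$ and $\ep_1$ agree on $D_\Sigma$, we get $D[1/\pi]\cap D_\Sigma=D$, as required.
\end{proof}

The ideal $N=(\theta-1)A$ is a principal maximal ideal of the Krull domain $A$. Hence $W=A_N$ is a DVR, with residue map $\ep_1\colon W\to F$. Let
\[
E=\{w\in W:\ep_1(w)\in\ov C\}.
\]

\begin{prop}\label{normal}
With the notation above, the following statements hold.
\begin{itemize}
\item[(1)] $\ov D=\{f\in A:\ep_1(f)\in\ov C\}$, and so $\ov D/N\cong\ov C$. If $C$ is integrally closed, then $\ov D=D+D\theta$.
\item[(2)] $\ov D[1/(\theta-1)]=A[1/(\theta-1)]$ and $\ov D_{1+N}=E$.
\item[(3)] The intersection of the two rings in (2) is $\ov D$, and every prime of $\ov D$ survives in one of them.
\end{itemize}
\end{prop}

\begin{proof}
(1). An element $f$ of $\ov D$ lies in $A$, and $\ep_1(f)$ is integral over $\ep_1(D)=C$. Conversely, let $f\in A$ with $\ep_1(f)\in\ov C$. There is a monic $p\in R[X]$ whose image in $C[X]$ vanishes at both $\ep_0(f)$ and $\ep_1(f)$. Then $p(f)\in\pi A\sub D$, so $f$ is integral over $D$. Suppose now that $C=\ov C$, and choose $r\in R$ with residue $\ep_1(f)-\ep_0(f)$. Then $f-r\theta\in D$.

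(2). The first equality holds because $(\theta-1)A\sub\ov D\sub A$. Since $N$ is maximal in $A$, we have $W=A_{1+N}$. If $w=f/u$ with $f\in A$ and $u\in1+N$, then $\ep_1(w)=\ep_1(f)$. Hence $w\in E$ if and only if $f\in\ov D$.

(3). We have $A[1/(\theta-1)]\cap W=A$ and $A\cap E=\ov D$. Also $N^2=(\theta-1)N\sub(\theta-1)\ov D$. So a prime of $\ov D$ that contains $\theta-1$ contains $N$, and is therefore disjoint from $1+N$.
\end{proof}

The next lemma belongs to the well known ideal theory of pullbacks (see \cite{FG}). The case that we need has a short proof.

\begin{lemma}\label{pullback}
Let $W$ be a DVR with residue map $\varphi\colon W\to F$, let $B$ be a domain with quotient field $F$, and let $E=\varphi^{-1}(B)$.
\begin{itemize}
\item[(1)] The nonzero primes of $E$ are the ideals $\varphi^{-1}(\mf p)$ with $\mf p\in\Spec(B)$. For $\mf p\ne(0)$, the ideal $\varphi^{-1}(\mf p)$ is a $t$-prime if and only if $\mf p$ is.
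\item[(2)] $E$ is a PVMD (respectively, has treed $t$-spectrum, is a URD) if and only if the same is true of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). Let $\mf n=\ker\varphi$. If $0\ne e\in E$, then $e\mf n\sub eE$ is a power of $\mf n$. So every nonzero prime of $E$ contains $\mf n$, which gives the first claim. Let $J$ be a finitely generated ideal of $E$ not contained in $\mf n$. Then $J$ contains a unit of $W$, so $(E:J)\sub W$ and $(E:J)=\varphi^{-1}(B:\varphi(J))$. As $\varphi$ is onto, it follows that $J_v=\varphi^{-1}(\varphi(J)_v)$. Now let $\mf p\ne(0)$. The ideals $J$ of this kind inside $\varphi^{-1}(\mf p)$ are cofinal among its finitely generated subideals, and their images are the nonzero finitely generated subideals of $\mf p$. This gives the second claim.

(2). The localization of $E$ at $\varphi^{-1}(\mf p)$ is $\varphi^{-1}(B_{\mf p})$, which equals $W$ when $\mf p=(0)$. It is a valuation domain if and only if $B_{\mf p}$ is one, and its spectrum is a chain if and only if that of $B_{\mf p}$ is. For $0\ne e\in E$, the minimal primes of $eE$ correspond to those of $\varphi(e)B$. Now use (1) together with (II), (III) and (IV).
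\end{proof}

\begin{thm}\label{transfer}
Let $(R,\pi)$ be a gluing pair, $C=R/\pi R$ and $D=D(R,\pi)$. Then $\ov D$ is a PVMD (respectively, has treed $t$-spectrum, is a URD) if and only if the same is true of $\ov C$.
\end{thm}

\begin{proof}
By (I)--(IV), the three properties pass to rings of fractions, and the Krull domain $A[1/(\theta-1)]$ has all of them. By Proposition \ref{normal} and Lemma \ref{two}, $\ov D$ has one of these properties if and only if $E$ has it. Lemma \ref{pullback} with $B=\ov C$ completes the proof.
\end{proof}

There is no restriction on the domain $C$. To see this we use the familiar device of cutting a subring out of a power series ring by means of algebraically independent series (see \cite{HRW} for its history and many applications).

\begin{lemma}\label{lift}
For every domain $C$ there is a gluing pair $(R,\pi)$ with $R/\pi R\cong C$.
\end{lemma}

\begin{proof}
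Let $\Lambda$ be the prime subring of $C$, let $k=\qf(\Lambda)$ and $F=\qf(C)$, and let $\pi$ be an indeterminate. We choose series $z_c\in c+\pi C[[\pi]]$, one for each $c\in C$, that are algebraically independent over $k(\pi)$. To do so, well order $C$ so that each element has fewer than $|C|$ predecessors. When we reach $c$, the elements of $F((\pi))$ that are algebraic over the field generated by $k(\pi)$ and the earlier series form a set that is countable or has cardinality less than $|C|$. The set $c+\pi C[[\pi]]$ is uncountable and has cardinality at least $|C|$, so a choice of $z_c$ is possible.

The ring $B=\Lambda[\pi^{\pm1}][z_c : c\in C]$ is a UFD contained in $C[[\pi]][1/\pi]$. Put
\[
R=B\cap F[[\pi]]=B\cap C[[\pi]].
\]
Being the intersection of a UFD and a DVR, $R$ is a Krull domain. The constant term map $R\to C$ is onto because $z_c\in R$, and its kernel is $\pi R$ because $\pi$ is a unit of $B$. Finally $X^2-X-\pi$ is irreducible over $k(\pi)$, and $\qf(R)$ is purely transcendental over $k(\pi)$. So this polynomial has no root in $\qf(R)$.
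\end{proof}

\begin{thm}\label{universal}
Let $C$ be any integrally closed domain. There is a strong Mori domain $D$ of $t$-dimension one, hence a UMT-domain and a URD, with the following properties.
\begin{itemize}
\item[(1)] $\ov D$ is generated by two elements as a $D$-module.
\item[(2)] $\ov D$ has a height-one prime $N$ with $\ov D/N\cong C$, and the $t$-primes of $\ov D$ properly containing $N$ are exactly the preimages of the $t$-primes of $C$.
\item[(3)] $\ov D$ is a PVMD (respectively, has treed $t$-spectrum, is a URD) if and only if the same is true of $C$.
\end{itemize}
\end{thm}

\begin{proof}
Take $D=D(R,\pi)$, with $(R,\pi)$ as in Lemma \ref{lift}. Everything except the description of the $t$-primes follows from Propositions \ref{glued} and \ref{normal}, Lemma \ref{pullback} and Theorem \ref{transfer}. A prime $P\supseteq N$ of $\ov D$ survives in $E$ but not in $\ov D[1/(\theta-1)]$. By (I) and Lemma \ref{two}(1), it is a $t$-prime if and only if $PE$ is one. Now apply Lemma \ref{pullback}(1).
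\end{proof}

\begin{rem}\label{linked}
If $C=R/\pi R$ is not a field, then $\ov D$ is never $t$-linked over $D=D(R,\pi)$. Indeed, let $r\in R$ have as residue a nonzero nonunit of $C$. A prime of $D$ containing $\pi$ and $r$ properly contains the nonzero prime $\pi A$, because $(\pi A)^2\sub\pi D$. Hence $\pi D$ and $rD$ are $t$-comaximal. On the other hand $(\pi,r)E=rE\ne E$, so by (I) both elements lie in a $t$-prime of $\ov D$. Nevertheless $\ov D$ is a PVMD whenever $\ov C$ is one. By the Mori--Nagata theorem, this is always the case when $R$ is Noetherian.
\end{rem}

\section{Dimension Two and Further Examples}

The example of Section \ref{one} has dimension three, and Lemma \ref{lift} gives no control on the dimension. To reach dimension two we need a two-dimensional gluing pair $(R,\pi)$ such that $R/\pi R$ does not have Pr\"ufer integral closure. Such a Krull domain has valuative dimension greater than its Krull dimension. The existence of Krull domains with this behavior was Bouvier's conjecture, recently proved by Tran, Vo and Nguyen \cite{TVN1}, who constructed a two-dimensional local UFD $R$ with $\dim R[X]=4$. Proposition \ref{ufd} below is a variant of their result. We give a direct proof, since we also need the condition on $X^2-X-\pi$. Its ingredients are standard: generic solutions of linear equations (forcing algebras) and Nagata's criterion for factoriality.

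Fix a countable field $k$ and an indeterminate $\pi$. Call a pair $(R,\nu)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $R$ is a countable Noetherian Cohen--Macaulay local UFD that contains $k[\pi]$ and has residue field $k$;
\item[(b)] $\pi$ is a prime element of $R$, and $\qf(R)$ is purely transcendental over $k(\pi)$;
\item[(c)] $\nu$ is a $\mb Z$-valued valuation of $\qf(R/\pi R)$ whose valuation ring dominates $R/\pi R$.
\end{itemize}
For $r\in R$ we write $\nu(r)$ for the value of its residue, so that $\nu(r)=\infty$ when $r\in\pi R$. An admissible pair $(R',\nu')$ \emph{extends} $(R,\nu)$ if $R\sub R'$, every prime element $q$ of $R$ is prime in $R'$ and satisfies $qR'\cap R=qR$, and $\nu'$ restricts to $\nu$. This relation is transitive. It implies that $R'$ dominates $R$ and that nonassociated prime elements of $R$ remain nonassociated in $R'$.

\begin{lemma}\label{step}
Let $(R,\nu)$ be admissible and let $a,b,c$ be a regular sequence in the maximal ideal $\mf m$ of $R$. Then, for a suitable $e\ge1$, the pair $(R,\nu)$ has an admissible extension $(R',\nu')$ with
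\[
R'=\bigl(R[X,Y]/(aX+bY-c^e)\bigr)_{(\mf m,X,Y)} .
\]
\end{lemma}

\begin{proof}
The prime $\pi$ does not divide both $a$ and $b$, and by symmetry we may assume that it does not divide $b$. Put $e=\nu(b)+1$, $G=aX+bY-c^e$ and $T=R[X,Y]/(G)$.

Let $B$ be either $R$ or $R/qR$, where $q$ is a prime element of $R$. Then $B$ is a Cohen--Macaulay local domain in which the proper ideal $(a,b,c^e)B$ has height at least two. In particular $a$ and $b$ are not both zero in $B$. As $B[X,Y]$ is Cohen--Macaulay, the associated primes of $GB[X,Y]$ have height one. If one of them met $B$ in a nonzero prime $\mf p$, it would equal $\mf p[X,Y]$. Then $\mf p$ would be a height-one prime containing $a,b,c^e$, which is impossible. Therefore
\[
B\ \sub\ B[X,Y]/(G)\ \sub\ \qf(B)[X,Y]/(G),
\]
and the last ring is a polynomial ring in one variable over $\qf(B)$.

It follows that $T$ is a Cohen--Macaulay domain containing $R$, and that $\qf(T)$ is purely transcendental over $\qf(R)$. It also follows that each prime element $q$ of $R$ is prime in $T$, with $qT\cap R=qR$. Inverting all these primes turns $T$ into a PID, so $T$ is a UFD by Nagata's criterion \cite[Theorem 20.2]{Ma}. All these properties pass to the localization $R'$, which has residue field $k$.

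Finally, $\qf(R'/\pi R')$ is the rational function field $\qf(R/\pi R)(X)$, in which $Y=(c^e-aX)/b$. Extend $\nu$ to this field by
\[
\nu'\Bigl(\sum_i a_iX^i\Bigr)=\min_i\,\bigl(\nu(a_i)+ie\bigr).
\]
Then $\nu'(X)=e\ge1$ and $\nu'(Y)\ge e-\nu(b)=1$. So the valuation ring of $\nu'$ contains $T/\pi T$ and is centered on the maximal ideal $(\mf m,X,Y)$. Hence it dominates $R'/\pi R'$.
\end{proof}

\begin{lemma}\label{radical}
Let $(R,\nu)$ be admissible, with maximal ideal $\mf m$, and let $a,b$ be nonassociated prime elements of $R$. There is an admissible extension $(R',\nu')$ such that $\mf m\sub\rad((a,b)R')$.
\end{lemma}

\begin{proof}
Extend $a,b$ to a system of parameters $a,b,c_1,\dots,c_r$ of $R$. This is a regular sequence. If $r=0$ there is nothing to prove. Otherwise apply Lemma \ref{step} to $a,b,c_1$, and call the resulting ring $R_1$. Then $c_1^e\in(a,b)R_1$. The elements $a,b$ are nonassociated primes of $R_1$, so they form a regular sequence there. Moreover $R_1/(a,b)R_1$ is a localization of $(R/(a,b,c_1^e))[X,Y]$, and so it is flat over $R/(a,b,c_1^e)$. Hence $a,b,c_2,\dots,c_r$ is a regular sequence in the maximal ideal of $R_1$, and we can repeat the step with $c_2$. After $r$ steps we reach a ring $R'$ such that $\rad((a,b)R')$ contains all the $c_i$, and therefore contains $\mf m$.
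\end{proof}

\begin{prop}\label{ufd}
There is a gluing pair $(R,\pi)$ such that $R$ is a two-dimensional local UFD containing $k$ and the integral closure of $R/\pi R$ is not a Pr\"ufer domain.
\end{prop}

\begin{proof}
Start with $R_0=k[\pi,y_1,y_2]_{(\pi,y_1,y_2)}$ and the $(y_1,y_2)$-adic order valuation $\nu_0$ of $k(y_1,y_2)$. This pair is admissible, and the residue of $y_2/y_1$ under $\nu_0$ is transcendental over $k$.

Choose a map $n\mapsto(i(n),j(n))$ from $\mb N$ to $\mb N\times\mb N$ that satisfies $i(n)\le n$ and takes every value infinitely often. We construct admissible pairs $(R_n,\nu_n)$ recursively. As soon as a ring is constructed, we list its pairs of nonassociated prime elements in a sequence. We obtain $(R_{n+1},\nu_{n+1})$ by applying Lemma \ref{radical} to $(R_n,\nu_n)$ and to the pair with index $j(n)$ in the list for $R_{i(n)}$.

The union $R=\bigcup R_n$ is a local domain with residue field $k$. Let $\mf m$ be its maximal ideal. Prime elements of each $R_n$ remain prime in $R$. Hence $R$ is a UFD, and a prime element of $R$ is prime in each $R_n$ that contains it. Any two nonassociated prime elements $a,b$ of $R$ are therefore treated at infinitely many stages, so $\rad((a,b)R)=\mf m$. In a UFD every prime ideal of height at least two contains such a pair. Thus $\dim R\le2$, and the chain $(0)\subsetneq\pi R\subsetneq\mf m$ gives equality. By (b), $k(\pi)$ is algebraically closed in $\qf(R)$, so $(R,\pi)$ is a gluing pair.

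The $\nu_n$ define a valuation of the quotient field of $C=R/\pi R=\bigcup R_n/\pi R_n$, and its valuation ring $V$ dominates $C$. If $\ov C$ were a Pr\"ufer domain, $V$ would be the localization of $\ov C$ at a prime lying over the maximal ideal of $C$. The residue field of $V$ would then be algebraic over $k$. But it contains the residue of $y_2/y_1$, a contradiction.
\end{proof}

We can now answer the question in each dimension.

\begin{thm}\label{dimension}
For a positive integer $n$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $n\ge2$;
\item[(ii)] there is an $n$-dimensional strong Mori domain of $t$-dimension one whose integral closure is not a PVMD;
\item[(iii)] there is an $n$-dimensional UMT-domain whose integral closure is not a PVMD.
\end{itemize}
For $n=2$, the domain in \textup{(ii)} can be taken local and of any prescribed characteristic.
\end{thm}

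\begin{proof}
(ii) $\ra$ (iii) follows from (V).

(iii) $\ra$ (i). In a one-dimensional domain every maximal ideal is a $t$-prime. By (II), the integral closure of a one-dimensional UMT-domain is therefore a Pr\"ufer domain.

(i) $\ra$ (ii). First let $n=2$. Take $(R,\pi)$ as in Proposition \ref{ufd}, with $k$ any prime field, and let $D=D(R,\pi)$. By Proposition \ref{glued}, $D$ is a strong Mori domain of $t$-dimension one. The integral closure $\ov C$ of $C=R/\pi R$ is one-dimensional and not Pr\"ufer, so it is not a PVMD. By Theorem \ref{transfer}, $\ov D$ is not a PVMD.

In the notation of Section \ref{general}, we have $\dim A\le\dim R[\theta]=2$, and $\dim E=2$ by Lemma \ref{pullback}. Hence $\dim D=\dim\ov D=2$ by Proposition \ref{normal}. Since $C$ is local, to see that $D$ is local it suffices to show that $f\in D$ is a unit whenever $\ep_0(f)$ is a unit of $C$. Write $f=a/s$ with $a\in R[\theta]$ and $s\in S$. Then $\ep_0(a)$ is a unit of $C$ and $\ep_1(a)\ne0$, so $ra\in S$ for some $r\in R$. Thus $f$ is a unit of $A$. As $\ep_0$ and $\ep_1$ agree on $f^{-1}$, it is a unit of $D$.

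Now let $n\ge3$. Let $D$ be the ring of Section \ref{one} and let $\mathbf X$ be a set of $n-3$ indeterminates. By Lemma \ref{pieces}, $D[\mathbf X]$ is the intersection of its Noetherian Cohen--Macaulay rings of fractions $D[1/gh][\mathbf X]$ and $D_{\mb Q}[\mathbf X]$. As in the proof of Theorem \ref{A}, it is an $n$-dimensional strong Mori domain of $t$-dimension one. Its integral closure is $\ov D[\mathbf X]$. The element $2/(xy)$ lies outside this ring and multiplies $x-2$ and $y-2$ into it. So some $t$-maximal ideal of $\ov D[\mathbf X]$ contains $x-2$ and $y-2$. By Lemma \ref{packets} it contains the incomparable primes $P_x[\mathbf X]$ and $P_y[\mathbf X]$. Hence $\ov D[\mathbf X]$ is not a PVMD.
\end{proof}

In Theorem \ref{B} the integral closure is neither a PVMD nor a URD. We end by showing that either property can fail without the other.

\begin{ex}
Let $k$ be a field and $C=k+Yk(Z)[[Y]]$, with $Y,Z$ indeterminates. This is a one-dimensional integrally closed local domain that is not a valuation domain. So $C$ is a URD and not a PVMD. Theorem \ref{universal} gives a UMT-domain $D$ such that $\ov D$ is a URD but not a PVMD. By (II) and (IV), $D[X]$ is then a URD whose integral closure $\ov D[X]$ is not a URD.
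\end{ex}

\begin{ex}
Let $C$ be the ring of all algebraic integers. This is a Pr\"ufer domain in which $2C$ has infinitely many minimal primes. Theorem \ref{universal} gives a domain $D$ that is both a UMT-domain and a URD, such that $\ov D$ is a PVMD but not a URD.
\end{ex}

\end{document}
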